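\documentclass[12pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\con}[1]{\overline{#1}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remarks}{Remarks}

\title[Small split primes by Dirichlet's method]{Small split primes in an ideal class \\ by Dirichlet's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for every prime $D\equiv3\pmod 4$ with $D>3$, each ideal class of $\Q(\sqrt{-D})$ contains a split prime of norm $O(D^L)$, with $L$ absolute. We remove the small primes from the class group $L$-functions and run Dirichlet's argument at one real point to the right of $1$. The proof uses no analytic continuation and no information about zeros, and it has no exceptional case.
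\end{abstract}

\maketitle

\section{Introduction}

A theorem of Linnik \cite{Linnik} states that every reduced residue class modulo $q$ contains a prime of size $O(q^L)$, for an absolute constant $L$. The classical proof has three ingredients: a zero-free region, a log-free zero-density estimate, and the Deuring--Heilbronn phenomenon. This method was carried over to number fields by Fogels \cite{Fogels} and Weiss \cite{Weiss}, and made explicit there by Thorner and Zaman \cite{TZ}.

For arithmetic progressions there are now several proofs that need less. They include those of Elliott \cite{Elliott}, of Friedlander and Iwaniec \cite[Chapter 24]{Opera}, \cite{FI}, and of Matom\"aki, Merikoski and Ter\"av\"ainen \cite{MMT}, as well as the pretentious proofs in \cite{GHS}, \cite[Chapter 27]{Kbook} and \cite{Sachpazis}. Following OpenAI's preprint \cite{OpenAI} excluding Landau--Siegel zeros, Pollack and Granville gave elementary proofs that build on that work and on counting products of three primes; see \cite{Granville} for both.

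This article concerns the corresponding problem for ideal classes. Throughout, $D>3$ is a prime with $D\equiv3\pmod4$, the field $K=\Q(\sqrt{-D})$ has class group $\mc{H}$, and $h=|\mc{H}|$. For $\mc{C}\in\mc{H}$, let $p(D,\mc{C})$ be the least norm of a split prime ideal in $\mc{C}$.

\begin{theorem}
\label{main}
We have
\[
p(D,\mc{C})\;\ll\;D^L,
\]
where $L$ and the implied constant are absolute and effectively computable.
\end{theorem}

Gaudet \cite[Theorem 1.1]{Gaudet} gave the first proof of this theorem that avoids zero-density estimates and zero repulsion. That proof treats separately the cases in which $L(s,\chi_D)$ does or does not have an exceptional zero, where $\chi_D=(\frac{-D}{\cdot})$. It uses the functional equation, explicit formula and zero-free region of the class group $L$-functions, a large sieve inequality over almost-primes, and an approximation of $L(1,\chi_D)$ by a finite Euler product.

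The proof given here needs none of these tools and has a single case. It occupies Sections \ref{sec:prelim}--\ref{sec:proof}. The results quoted in it are the correspondence between ideals and quadratic forms, the oddness of $h$, and Mertens' product estimate. The one sieve estimate that we use is proved in full.

\begin{remarks}
We do not compute $L$. The classical method gives $L=694$ for all negative fundamental discriminants \cite{TZ}, and Zaman \cite{Zaman} reduced this to $455$. Recent preprints \cite{CT,Liu} announce a zero-free half-plane for Hecke $L$-functions over every number field. Such a result would also imply Theorem \ref{main} (compare \cite{FSW}), but it lies far deeper. We use neither these preprints nor \cite{OpenAI}.

As in \cite{Gaudet}, the primality of $D$ serves to exclude nonprincipal real characters of $\mc{H}$. We make no claim here about composite discriminants or about arithmetic progressions, where such characters occur.
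\end{remarks}

\section{Statement of results}

By an ideal we mean a nonzero integral ideal of $K$, and $\mf{p}$ always denotes a prime ideal. Implied constants are absolute and effective unless a subscript indicates otherwise. We work with a parameter
\begin{equation}
\label{z range}
z\;\ge\;\max(D^2,z_0),
\end{equation}
where $z_0$ is a sufficiently large absolute constant. An ideal is called \emph{rough} if it has no prime ideal factor of norm at most $z$. Put
\[
\kappa\;=\;\frac{\pi}{\sqrt D},\qquad
V\;=\prod_{\N\mf{p}\le z}\Big(1-\frac1{\N\mf{p}}\Big),\qquad
\delta\;=\;h\kappa V\log z.
\]
The positive number $\delta$ measures the density of rough ideals: for large $x$, about $\delta x/\log z$ of them have norm at most $x$.

\begin{theorem}
\label{quantitative}
There is an effectively computable absolute constant $B$ such that, for every $z$ satisfying \eqref{z range} and every $\mc{C}\in\mc{H}$,
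\[
\sum_{\substack{\mf{p}\in\mc{C}\text{ split}\\ z<\N\mf{p}\le z^B}}\frac{\log\N\mf{p}}{\N\mf{p}}\;\ge\;\frac{\delta\log z}{h}.
\]
\end{theorem}

The right-hand side is positive. Taking $z=z_0D^2$ therefore gives Theorem \ref{main} with $L=2B$.

\begin{remarks}
In \cite{Gaudet}, Theorem \ref{main} is deduced from two lower bounds for a smoothly weighted sum over primes. Appendix \ref{appendix} shows that our argument gives an asymptotic formula for that sum, and recovers both bounds. The appendix is not needed for Theorems \ref{main} and \ref{quantitative}.
\end{remarks}

\section{Outline of the arguments}

Let $F(\chi)$ be the $L$-function of $\chi\in\wh{\mc{H}}$ restricted to rough ideals and evaluated at $s=1+t/\log z$, where $t>0$ is small. Let $G(\chi)=-\partial F(\chi)/\partial t$. The prime ideal powers in $\mc{C}$ are counted by
\[
\sum_{\chi}\con{\chi}(\mc{C})\frac{G(\chi)}{F(\chi)}.
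\]
The principal character contributes $\gg\delta/t$. We must bound the other $h-1$ terms without losing any factor that grows with $D$, and for this we write
\begin{equation}
\label{identity}
\frac GF\;=\;G\;-\;G\cdot(F-1)\cdot\frac1F.
\end{equation}
Both $G$ and $F-1$ are sums over rough ideals, which a sieve counts accurately in each class. The first term of \eqref{identity} is therefore handled by Fourier inversion on $\mc{H}$, and the first two factors of the second term by Parseval's identity. The inequality $3+4\cos\theta+\cos2\theta\ge0$ gives $1/F\ll t^{-3/4}$. So the nonprincipal characters contribute $O(\delta t^{-3/4})$ in total, and the principal character dominates once $t$ is a small constant.

An exceptional zero of $L(s,\chi_D)$ would make $\delta$ small. Since $\delta$ is a factor of both the main term and the error term, this does not affect the comparison. That is why one argument covers both cases of \cite{Gaudet}.

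\section{Acknowledgments}

Several ideas used here come from earlier work. The closest is Koukoulopoulos's treatment of Dirichlet $L$-functions with their small primes removed \cite[Lemmas 4.1 and 4.2]{Kpaper}. He bounds these functions and their derivatives from above by a sieve, and bounds them from below for nonreal characters. They are applied to Linnik's theorem in \cite[Chapter 27]{Kbook} and by Sachpazis \cite{Sachpazis}. Estimating two factors in mean square and a third pointwise is the usual treatment of a ternary problem, and it appears in this subject in \cite{Opera,FI,GHS,MMT,Gaudet}. Proposition \ref{sieve} is a weak form of the fundamental lemma, proved by the combinatorial method of Brun and Rosser; see \cite[Chapter 6]{Opera}. The trigonometric argument is that of de la Vall\'ee Poussin and Mertens. Our contribution is to combine these through \eqref{identity} at a single point, keeping the factor $\delta$ in every estimate.

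\section{Preliminaries}
\label{sec:prelim}

\subsection{Ideal classes}
\label{classes}

We use two classical facts; see \cite[\S2, Proposition 3.11 and \S7]{Cox}.

First, each class $\mc{C}$ corresponds to an integral form $Q(m,n)=am^2+bmn+cn^2$ with $b^2-4ac=-D$ and $1\le a\le\sqrt{D/3}$. For every $k\ge1$, the number of integer solutions of $Q(m,n)=k$ is twice the number of ideals of norm $k$ in $\mc{C}$.

Second, $h$ is odd because $D$ is prime. If $\chi_0$ denotes the principal character of $\mc{H}$, it follows that $\chi^2\ne\chi_0$ whenever $\chi\ne\chi_0$.

\subsection{Mertens' estimate}

For $1<y\le z$ we have $\prod_{y<p\le z}(1-1/p)^{-1}\ll\log z/\log y$. Above a rational prime $p$ lie either at most two prime ideals of norm $p$, or one of norm $p^2$. Hence
\begin{equation}
\label{mertens}
\prod_{y<\N\mf{p}\le z}\Big(1-\frac1{\N\mf{p}}\Big)^{-1}\;\ll\;\Big(\frac{\log z}{\log y}\Big)^2 .
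\end{equation}
Taking $y=3/2$ and recalling that $D\le\sqrt z$, we get
\begin{equation}
\label{crude}
\kappa V\;\gg\;z^{-1/4}(\log z)^{-2},\qquad\text{that is,}\qquad h\;\ll\;\delta z^{1/4}\log z.
\end{equation}

\section{The congruence sums}

\begin{lemma}
\label{congruence}
For every $x>0$, every class $\mc{C}$ and every ideal $\mf{d}$,
\[
\#\{\mf{a}\in\mc{C}:\ \N\mf{a}\le x,\ \mf{d}\mid\mf{a}\}\;=\;\frac{\kappa x}{\N\mf{d}}+O(\sqrt x).
\]
\end{lemma}

\begin{proof}
Dividing $\mf{a}$ by $\mf{d}$ changes the class and replaces $x$ by $x/\N\mf{d}$, so it suffices to treat $\mf{d}=(1)$. The claim is then trivial for $x<1$. Let $x\ge1$ and write $Q(m,n)\le x$ as
\[
(2am+bn)^2\;\le\;4ax-Dn^2.
\]
The right-hand side is nonnegative for $O(\sqrt x)$ integers $n$. For each of them, $m$ ranges over an interval of length $w(n)=a^{-1}\sqrt{4ax-Dn^2}$. The function $w$ is unimodal, is at most $2\sqrt x$, and has integral $2\pi x/\sqrt D$. So there are $2\kappa x+O(\sqrt x)$ pairs $(m,n)$. Discard the origin and divide by $2$.
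\end{proof}

\begin{corollary}
\label{delta bounded}
We have $\delta\ll1$.
\end{corollary}

\begin{proof}
Expanding the Euler product, and summing Lemma \ref{congruence} over the classes, gives
\[
\frac1V\;\ge\sum_{\N\mf{a}\le z}\frac1{\N\mf{a}}\;\ge\;\int_D^z\#\{\mf{a}:\N\mf{a}\le x\}\frac{\diff x}{x^2}\;=\;h\kappa\Big(\log\frac zD+O(1)\Big).
\]
By \eqref{z range}, the last expression is $\gg h\kappa\log z$.
\end{proof}

\section{Sums over rough ideals}

Let $R(x,\mc{C})$ be the number of rough ideals $\mf{a}\in\mc{C}$ with $1<\N\mf{a}\le x$.

\begin{proposition}
\label{sieve}
For every class $\mc{C}$ and every $u\ge0$,
\[
R(z^u,\mc{C})\;=\;\kappa Vz^u\big\{1+O((1+u)^{-3})\big\}.
\]
\end{proposition}

\begin{proof}
For $u<1$ the left-hand side is zero and the claim is trivial. Let $u\ge1$, and put $x=z^u$ and $y_n=x^{1/(50n^2)}$ for $n\ge1$. In this proof all prime ideals have norm at most $z$. We order them by norm, breaking ties arbitrarily, and write squarefree products as $\mf{p}_1\cdots\mf{p}_k$ with $\mf{p}_1>\dots>\mf{p}_k$. Let $\mc{D}^+$ be the set of these products, including $(1)$, for which $\N\mf{p}_n\le y_n$ for all odd $n\le k$. Define $\mc{D}^-$ in the same way with even $n$.

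Let $g$ be multiplicative with $0\le g(\mf{p})\le1$, and put $W=\prod_{\mf{p}}(1-g(\mf{p}))$ and $W(\mf{q})=\prod_{\mf{p}<\mf{q}}(1-g(\mf{p}))$. By telescoping,
\[
W\;=\;1-\sum_{\mf{p}}g(\mf{p})W(\mf{p}),\qquad W(\mf{q})\;=\;1-\sum_{\mf{p}<\mf{q}}g(\mf{p})W(\mf{p}).
\]
Substitute the second identity into the first repeatedly, but leave the term $(-1)^ng(\mf{p}_1\cdots\mf{p}_n)W(\mf{p}_n)$ unexpanded whenever $n$ is odd and $\N\mf{p}_n>y_n$. The unexpanded terms all have the same sign. This gives the upper signs in
\begin{equation}
\label{brun}
0\;\le\;\pm\Big(\sum_{\mf{d}\in\mc{D}^\pm}\mu(\mf{d})g(\mf{d})-W\Big)\;\le\;\sum_{n\ge1}\;\sum_{\substack{\mf{p}_1>\dots>\mf{p}_n\\ \N\mf{p}_n>y_n}}g(\mf{p}_1\cdots\mf{p}_n)W(\mf{p}_n),
\end{equation}
and stopping at even $n$ gives the lower signs. We apply \eqref{brun} twice.

First take $g(\mf{p})=1/\N\mf{p}$, so that $W=V$. The $n$th inner sum is empty unless $y_n<z$, that is, unless $50n^2>u$. For such $n$, \eqref{mertens} gives
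\[
M_n\;\coloneqq\prod_{y_n<\N\mf{p}\le z}\Big(1-\frac1{\N\mf{p}}\Big)^{-1}\;\ll\;n^4.
\]
We have $W(\mf{p}_n)\le VM_n$ and $\sum_{y_n<\N\mf{p}\le z}1/\N\mf{p}\le\log M_n$. Since $(2\log M_n)^n/n!\le M_n^2$, the $n$th inner sum is at most $VM_n(\log M_n)^n/n!\le 2^{-n}VM_n^3$. Therefore
\begin{equation}
\label{sieve main term}
\sum_{\mf{d}\in\mc{D}^\pm}\frac{\mu(\mf{d})}{\N\mf{d}}-V\;\ll\;V\sum_{50n^2>u}n^{12}2^{-n}\;\ll\;Vu^{-3}.
\end{equation}

Next fix an ideal $\mf{a}$, and take $g(\mf{p})=1$ if $\mf{p}\mid\mf{a}$ and $g(\mf{p})=0$ otherwise. The first inequality in \eqref{brun} becomes
\begin{equation}
\label{sandwich}
\sum_{\mf{d}\in\mc{D}^-,\ \mf{d}\mid\mf{a}}\mu(\mf{d})\;\le\;\mathbf{1}_{\mf{a}\text{ rough}}\;\le\sum_{\mf{d}\in\mc{D}^+,\ \mf{d}\mid\mf{a}}\mu(\mf{d}).
\end{equation}
Since $\N\mf{p}_{n+1}\le\N\mf{p}_n$, every $\mf{d}\in\mc{D}^+$ has norm at most $\prod_{n\ge1}y_n^2<x^{1/15}$. The same holds for $\mc{D}^-$ if $u\ge50$, because then $\N\mf{p}_1\le z\le y_1$. If $u<50$ we do not need $\mc{D}^-$, since the lower bound $R(x,\mc{C})\ge0$ is enough. There are at most $k$ ideals of any given norm $k$, so each set that we use has at most $x^{2/15}$ elements.

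Now sum \eqref{sandwich} over $\mf{a}\in\mc{C}$ with $\N\mf{a}\le x$. Lemma \ref{congruence} and \eqref{sieve main term} give
\[
R(x,\mc{C})\;=\;\kappa Vx\big\{1+O(u^{-3})\big\}+O(x^{2/3}).
\]
By \eqref{crude} we have $\kappa Vxu^{-3}\gg x^{3/4}(\log x)^{-5}$, so the last term can be absorbed.
\end{proof}

We now pass to Dirichlet series. Write
\[
\ell(\mf{a})\;=\;\frac{\log\N\mf{a}}{\log z},\qquad s\;=\;1+\frac t{\log z},\qquad\text{so that}\qquad(\N\mf{a})^{-s}\;=\;\frac{e^{-t\ell(\mf{a})}}{\N\mf{a}}.
\]
Nonreal $t$ will be used only in the appendix.

\begin{corollary}
\label{series}
Let $\Re t>0$ and $|t|\le2$. For $j=0,1$ and every class $\mc{C}$,
\[
h\sum_{\substack{\mf{a}\in\mc{C}\text{ rough}\\ \mf{a}\ne(1)}}\frac{\ell(\mf{a})^j}{(\N\mf{a})^s}\;=\;\frac{\delta}{t^{j+1}}+E_j(\mc{C}),\qquad\text{where}\qquad E_j(\mc{C})\;\ll\;\delta.
\]
\end{corollary}

\begin{proof}
Put $\phi(u)=u^je^{-tu}$. By partial summation and Proposition \ref{sieve}, the left-hand side equals
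\[
-h\int_0^\infty R(z^u,\mc{C})\big(\phi(u)z^{-u}\big)'\diff u
\;=\;\delta\int_0^\infty\big\{1+O((1+u)^{-3})\big\}\Big(\phi(u)-\frac{\phi'(u)}{\log z}\Big)\diff u.
\]
The result follows from $\int_0^\infty\phi=t^{-j-1}$, $\int_0^\infty\phi'=-\phi(0)$ and $|\phi(u)|+|\phi'(u)|\ll1+u$.
\end{proof}

\section{Proof of Theorem \ref{quantitative}}
\label{sec:proof}

\subsection{First arrangements}

Let $0<t\le1$. For $\chi\in\wh{\mc{H}}$ define the absolutely convergent series
\[
F_t(\chi)\;=\sum_{\mf{a}\text{ rough}}\frac{\chi(\mf{a})}{(\N\mf{a})^s}\;=\prod_{\N\mf{p}>z}\Big(1-\frac{\chi(\mf{p})}{(\N\mf{p})^s}\Big)^{-1},\qquad
G_t(\chi)\;=\sum_{\mf{a}\text{ rough}}\frac{\chi(\mf{a})\ell(\mf{a})}{(\N\mf{a})^s}.
\]
Then $G_t=-\partial F_t/\partial t$. Logarithmic differentiation and orthogonality give
\begin{equation}
\label{P}
P_t(\mc{C})\;\coloneqq\;h\sum_{\substack{\N\mf{p}>z,\ k\ge1\\ \mf{p}^k\in\mc{C}}}\frac{\ell(\mf{p})}{(\N\mf{p})^{ks}}\;=\;\sum_{\chi}\con{\chi}(\mc{C})\frac{G_t(\chi)}{F_t(\chi)}.
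\end{equation}

\subsection{The contribution of the principal character}

Averaging Corollary \ref{series} over the classes gives
\begin{equation}
\label{principal}
F_t(\chi_0)\;=\;1+\frac\delta t+O(\delta),\qquad G_t(\chi_0)\;=\;\frac\delta{t^2}+O(\delta).
\end{equation}
By Corollary \ref{delta bounded} we have $1\le F_t(\chi_0)\ll1/t$. Hence, for all $t$ below some absolute constant,
\begin{equation}
\label{principal lower}
\frac{G_t(\chi_0)}{F_t(\chi_0)}\;\gg\;\frac\delta t.
\end{equation}

\subsection{The contribution of the other characters}

Put $\wh{E}_j(\chi)=h^{-1}\sum_{\mc{C}}\chi(\mc{C})E_j(\mc{C})$. The main terms in Corollary \ref{series} do not depend on the class, so
\[
F_t(\chi)-1\;=\;\wh{E}_0(\chi),\qquad G_t(\chi)\;=\;\wh{E}_1(\chi)\qquad\text{for }\chi\ne\chi_0.
\]
In particular $F_t(\chi)\ll1$ for $\chi\ne\chi_0$. Fourier inversion and Parseval's identity give
\[
\sum_{\chi\ne\chi_0}\con{\chi}(\mc{C})\wh{E}_1(\chi)=E_1(\mc{C})-\wh{E}_1(\chi_0)\ll\delta,\qquad
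\sum_\chi|\wh{E}_j(\chi)|^2=\frac1h\sum_{\mc{C}}|E_j(\mc{C})|^2\ll\delta^2.
\]
For $\chi\ne\chi_0$, the identity \eqref{identity} reads $G_t/F_t=\wh{E}_1-\wh{E}_1\wh{E}_0/F_t$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{others}
\sum_{\chi\ne\chi_0}\con{\chi}(\mc{C})\frac{G_t(\chi)}{F_t(\chi)}\;\ll\;\delta+\delta^2\max_{\chi\ne\chi_0}\frac1{|F_t(\chi)|},
\end{equation}
where the maximum is read as $0$ if $h=1$.

To bound the maximum, note that
\[
\log|F_t(\chi)|\;=\sum_{\N\mf{p}>z}\;\sum_{k\ge1}\frac{\Re\chi(\mf{p}^k)}{k(\N\mf{p})^{ks}}.
\]
Applying $3+4\cos\theta+\cos2\theta\ge0$ term by term, we obtain
\begin{equation}
\label{341}
F_t(\chi_0)^3\,|F_t(\chi)|^4\,|F_t(\chi^2)|\;\ge\;1.
\end{equation}
If $\chi\ne\chi_0$, then $\chi^2\ne\chi_0$ by Section \ref{classes}, so $F_t(\chi^2)\ll1$. Since $F_t(\chi_0)\ll1/t$, it follows that $1/|F_t(\chi)|\ll t^{-3/4}$. As $\delta\ll1$, we conclude from \eqref{P} and \eqref{others} that
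\begin{equation}
\label{P formula}
P_t(\mc{C})\;=\;\frac{G_t(\chi_0)}{F_t(\chi_0)}+O(\delta t^{-3/4}).
\end{equation}

\subsection{Completion of the proof}

By \eqref{principal lower} and \eqref{P formula}, we can fix an absolute constant $t\in(0,1]$ such that
\[
P_t(\mc{C})\;\ge\;3\delta.
\]
It remains to remove the unwanted terms from the sum defining $P_t(\mc{C})$.

The ramified prime has norm $D<z$, so it does not occur. By \eqref{crude}, the terms with $k\ge2$ and those with $k=1$ and $\mf{p}$ inert contribute
\[
\ll\;\frac h{\log z}\Big(\sum_{n>z}\frac{\log n}{n^2}+\sum_{p>\sqrt z}\frac{\log p}{p^2}\Big)\;\ll\;\frac h{\sqrt z}\;\ll\;\delta z^{-1/4}\log z.
\]
Their contribution is therefore at most $\delta$ if $z_0$ is large enough.

If $\N\mf{p}>z^B$, then $e^{-t\ell(\mf{p})}\le e^{-tB/2}e^{-t\ell(\mf{p})/2}$. These primes are rough ideals, so Corollary \ref{series}, with $j=1$ and with $t/2$ in place of $t$, bounds the terms with $k=1$ and $\N\mf{p}>z^B$ by $O(\delta t^{-2}e^{-tB/2})$. This is at most $\delta$ for a suitable absolute constant $B$.

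The remaining terms come from split primes $\mf{p}\in\mc{C}$ with $z<\N\mf{p}\le z^B$ and $k=1$, and they contribute at least $\delta$. Since $s>1$, we get
\[
\frac h{\log z}\sum_{\substack{\mf{p}\in\mc{C}\text{ split}\\ z<\N\mf{p}\le z^B}}\frac{\log\N\mf{p}}{\N\mf{p}}\;\ge\;\delta.
\]
This proves Theorem \ref{quantitative}, and with it Theorem \ref{main}. \qed

\appendix

\section{Counting primes with a smooth weight}
\label{appendix}

Let $f$ be a smooth function with compact support in $(0,\infty)$, and put
\[
S\;=\sum_{\mf{p}\in\mc{C}\text{ split}}\frac1{\N\mf{p}}f\Big(\frac{\log\N\mf{p}}{\log x}\Big).
\]
This is the sum studied in \cite{Gaudet}. We evaluate it by allowing $t$ to be complex in Section \ref{sec:proof}. Sharper formulas of this kind are known from the theory of zeros \cite{TZ2}.

\begin{proposition}
\label{smooth}
Let $z$ satisfy \eqref{z range}, let $x=z^r$, and put $\eta=\min(1,\delta r)$. If $r$ is sufficiently large in terms of $f$, then
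\[
S\;=\;\frac1h\Big\{\int_0^\infty f(v)\big(1-e^{-\delta rv}\big)\frac{\diff v}v+O_f(\eta r^{-1/4})\Big\}.
\]
\end{proposition}

\begin{proof}
Let $t=(1+i\xi)/r$ with $\xi$ real. We have $\delta\ll\eta$ and $\delta/|t+\delta|\le\eta$. We claim that
\begin{equation}
\label{complex}
P_t(\mc{C})\;=\;\frac\delta{t(t+\delta)}+O\big(\eta r^{3/4}(1+|\xi|)\big).
\end{equation}

Suppose first that $|t|\le c_0$, a small absolute constant. Since Corollary \ref{series} allows complex $t$, the proofs of \eqref{P}, \eqref{principal} and \eqref{others} are unchanged. In place of \eqref{341}, the same trigonometric inequality gives
\[
F_{1/r}(\chi_0)^3\,|F_t(\chi)|^4\,|F_{(1+2i\xi)/r}(\chi^2)|\;\ge\;1.
\]
So the nonprincipal characters contribute $O(\delta r^{3/4})$ to \eqref{P}. Since $|1+\delta/t|\ge\delta/|t|$, we can rewrite \eqref{principal} as
\[
F_t(\chi_0)=\Big(1+\frac\delta t\Big)\big\{1+O(|t|)\big\},\qquad G_t(\chi_0)=\frac\delta{t^2}\big\{1+O(|t|)\big\}.
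\]
Thus $G_t(\chi_0)/F_t(\chi_0)=\delta/(t(t+\delta))+O(\eta)$, and \eqref{complex} follows. We may assume $r\ge1/c_0$, and then the case $\xi=0$ gives $P_{1/r}(\mc{C})\ll\eta r$.

If instead $|t|>c_0$, then $r\ll1+|\xi|$. Here \eqref{complex} holds because its main term is $O(\eta r)$ and $|P_t(\mc{C})|\le P_{1/r}(\mc{C})\ll\eta r$.

By Fourier inversion there is a Schwartz function $\psi$ such that $f(v)/v=\int_{-\infty}^\infty\psi(\xi)e^{-(1+i\xi)v}\diff\xi$ for $v>0$. We also have
\[
\frac\delta{rt(t+\delta)}\;=\;\int_0^\infty e^{-(1+i\xi)v}\big(1-e^{-\delta rv}\big)\diff v.
\]
Integrating \eqref{complex} against $\psi(\xi)/r$ therefore gives
\[
h\sum_{\substack{\N\mf{p}>z,\ k\ge1\\ \mf{p}^k\in\mc{C}}}\frac1{k\,\N\mf{p}^k}f\Big(\frac{\log\N\mf{p}^k}{\log x}\Big)\;=\;\int_0^\infty f(v)\big(1-e^{-\delta rv}\big)\frac{\diff v}v+O_f(\eta r^{-1/4}).
\]
Choose $\alpha>0$ such that $f$ vanishes on $(0,\alpha]$, and assume $r\ge2/\alpha$. The terms with $k=1$ and $\mf{p}$ split then sum to $hS$. In every other nonzero term, $\N\mf{p}^k$ is a perfect power exceeding $x^\alpha$, and each such value occurs at most twice. By \eqref{crude}, these terms contribute $\ll_f hx^{-\alpha/2}\ll\delta z^{-\alpha r/4}\ll_f\eta r^{-1/4}$.
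\end{proof}

\begin{corollary}
Suppose that $f\ge0$ is not identically zero, and that $x\ge D^A$ with $A$ sufficiently large in terms of $f$. Then
\[
S\;\gg_f\;\frac{L(1,\chi_D)}{h\log x}.
\]
If, for some $c>0$, the function $L(s,\chi_D)$ has no real zero exceeding $1-c/\log D$, then $S\gg_{f,c}1/h$.
\end{corollary}

For a fixed weight $f$, these are the bounds of \cite[Theorems 2.2 and 2.3]{Gaudet}.

\begin{proof}
Take $z=z_0D^2$. On the support of $f$ we have $1-e^{-\delta rv}\gg_f\eta$, so Proposition \ref{smooth} gives $S\gg_f\eta/h\gg\delta/h$. The class number formula $h\kappa=L(1,\chi_D)$ and \eqref{mertens} give $\delta\gg L(1,\chi_D)/\log z$. This proves the first bound.

Under the hypothesis on zeros, $(L'/L)(s,\chi_D)\ll_c\log D$ for $1<s\le2$; see \cite[Theorem 11.4]{MV}. We have $\zeta_K(s)=\zeta(s)L(s,\chi_D)$, and the prime ideals of norm at most $z$ contribute $O(\log z)$ to $\zeta_K'/\zeta_K$. Hence, for $0<t\le1$,
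\[
\frac1t+O_c(1)\;=\;\frac{G_t(\chi_0)}{F_t(\chi_0)}\;\le\;G_t(\chi_0)\;\ll\;\frac\delta{t^2}.
\]
Choosing $t$ small in terms of $c$ gives $\delta\gg_c1$, and the second bound follows.
\end{proof}

\end{document}
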